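\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\NN{{\bf N}}
\def\TT{{\bf T}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\eps{\varepsilon}
\def\diam{\mathop{\rm diam}}
\def\Var{\mathop{\rm Var}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf The Sets on Which Kaufman's Theorem Holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fractional Brownian motion of index $\alpha$ in $\RR^d$ multiplies by
$1/\alpha$ the Hausdorff dimension of all subsets of an analytic set $D$
if and only if $D$ is the union of a set of Hausdorff dimension zero and a set
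of modified Assouad dimension at most $\alpha d$. This solves a problem of
Balka and Peres. The criterion extends to systems of stochastic heat
equations with multiplicative noise, for which it gives uniform dimension
theorems in the optimal range of $d$.
\end{abstract}

\section{Introduction}

Let $0<\alpha<1$ and $d\geq1$, and let $W$ be a fractional Brownian motion of
index $\alpha$ in $\RR^d$. Kaufman \cite{Ka} proved that planar Brownian motion
doubles the Hausdorff dimension of every time set, outside one null event.
Monrad and Pitt \cite{MP} obtained the corresponding result for $W$ when
$\alpha d\geq1$. When $\alpha d<1$, and in particular for linear Brownian
motion, the result is false: a level set can have positive dimension,
and its image is a point.

\medskip

The subject of this paper is what remains of Kaufman's theorem in that case.
For which deterministic sets $D\subset[0,1]$ is it true that
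\begin{equation}\label{eqn:1.1}
\P\left(\dim_H W(A)=\alpha^{-1}\dim_H A\ \hbox{ for all } A\subset D\right)=1\,?
\end{equation}
The question is due to Balka and Peres \cite{BP}. They introduced the following
dimension, building on the quasi-Assouad dimension of L\"u and Xi \cite{LX}.
We write ${\cal N}_r(E)$ for the least number of balls of radius $r$ that cover $E$.

\begin{defn}\label{D:1.1}
For $\theta\in(0,1)$ and a bounded subset $E$ of a metric space, let
$\dim_A^\theta E$ be the infimum of all $\gamma$ for which there is a constant $C$ with
${\cal N}_r(E\cap B(t,R))\leq C(R/r)^\gamma$ for all $t$ and all
$0<r\leq r^{1-\theta}\leq R\leq1$. The modified Assouad dimension of $D$ is
$$
\dim_{MA}D=\sup_{0<\theta<1}\ \inf\Big\{\sup_i\dim_A^\theta E_i:\
D\subset\bigcup_{i=1}^\infty E_i\Big\}.
$$
\end{defn}

This dimension is countably stable. It is at least the packing dimension and at
most the Assouad dimension. For $d=1$, Balka and Peres proved that
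$\dim_{MA}D\leq\alpha$ implies (\ref{eqn:1.1}), and that for analytic $D$ this condition is
equivalent to the packing dimension version of (\ref{eqn:1.1}).
For Hausdorff dimension it is not necessary. They characterized
(\ref{eqn:1.1}) for self-similar sets and for sets defined by digit restrictions,
and left the general case open. To my knowledge it has remained open.

\medskip

We solve the problem for all analytic sets, and so for all Borel sets.
Our theorems concern multiparameter fields, but we begin with the case of $W$.
By Corollary \ref{C:6.2} below, (\ref{eqn:1.1}) holds for an analytic set $D$
{\it if and only if}
\begin{equation}\label{eqn:1.2}
D=Z\cup D'\quad\hbox{with}\quad \dim_HZ=0\quad\hbox{and}\quad\dim_{MA}D'\leq\alpha d .
\end{equation}
For $W$, the sufficiency of (\ref{eqn:1.2}) is essentially in \cite{BP}; the
necessity is new. Its proof is deterministic. If (\ref{eqn:1.2}) fails, then for
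{\it every} function $f:[0,1]\to\RR^d$ that is H\"older of all orders below
$\alpha$ there is a compact $A\subset D$ with $\dim_Hf(A)<\alpha^{-1}\dim_HA$.
Thus if one such function has Kaufman's property on $D$, then almost every
path of $W$ has it.

\medskip

We next consider the system
\begin{equation}\label{eqn:1.3}
\partial_tu=\partial_x^2u+b(u)+\sigma(u)\,\xi,\qquad t>0,\ x\in\TT:=\RR/\ZZ ,
\end{equation}
where $u$ takes values in $\RR^d$, $\xi$ is a $d$-dimensional space-time white noise,
$b$ and $\sigma$ are Lipschitz, and the matrices $\sigma(v)$ are invertible.
The same criterion holds for $u$ in the parabolic metric. In particular
(Corollary \ref{C:6.3}), almost surely
\begin{equation}\label{eqn:1.4}
\dim_Hu(\{t\}\times F)=2\dim_HF\quad\hbox{for all } t>0\hbox{ and all }F\subset\TT
\end{equation}
if and only if $d\geq2$. The thresholds for subsets of time and of
space-time are $d\geq4$ and $d\geq6$. The study of (\ref{eqn:1.4}) was begun by
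Khoshnevisan, Lee, Pu and Xiao \cite{KLPX}. To the best of my knowledge the
full range $d\geq2$ was known only for constant $\sigma$, and
multiplicative noise required $d\geq4$. See \cite{WX} for Gaussian fields, and
\cite{Zh} for a recent uniform dimension theorem for SLE.

\medskip

Our sufficiency proof resembles the method of Benjamini, Chen and Rohde \cite{BCR} for
reflecting Brownian motion, which builds on Kaufman \cite{Ka} and Hawkes \cite{H}.
One limits the number of returns to a small ball, for all balls at once. If this
cannot be done directly, one does it for an auxiliary process and carries
the conclusion back. The resulting identity holds for random time sets, so it converts the
dimension of the set of visits to a target into the dimension of the trace on
that target. Here the auxiliary process is a Gaussian linearization instead of a
subordinate process. The main new step shows that the counting argument can be reversed:
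a function that preserves dimension {\it must} obey the bound on returns,
on each of countably many pieces that cover $D$ up to a negligible set.

\medskip

Section 2 fixes the geometric setting and the class of fields.
Section 3 proves the uniform dimension theorem on sets of the form
(\ref{eqn:1.2}). Section 4 proves that dimension is lost on every other analytic set.
Section 5 shows that the solution of (\ref{eqn:1.3}) belongs to our class.
Section 6 assembles the characterization and gives examples.

\medskip

The passage from a Gaussian field to a nonlinear one is pathwise, and uses
neither densities nor a Markov property. It therefore applies to
other equations with a first order local expansion. Rough
differential equations are treated in Example 6.6.

\section{Sparse Sets and Controlled Fields}

Fix $d\geq1$ and $H_1,\dots,H_N\in(0,1)$. On $\RR^N$ we use the metric
$$
\rho(t,t')=\max_j|t_j-t'_j|^{H_j},\qquad\hbox{and we put}\quad \Theta=\sum_{j=1}^N1/H_j .
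$$
Balls, covering numbers, Hausdorff measures ${\cal H}^s$, H\"older conditions and
$\dim_{MA}$ in $\RR^N$ now refer to $\rho$. Hausdorff dimension for $\rho$ is
written $\dim_\rho$, while $\dim_H$ remains Euclidean. When $N=1$ and
$H_1=\alpha$, passing to $\rho$ divides both dimensions in (\ref{eqn:1.2}) by $\alpha$.
Throughout, $T\subset\RR^N$ is a compact box, and $C$ is a finite constant that may
change from line to line.

\medskip

A {\it cell of level} $n\geq0$ is a product of half-open dyadic intervals of lengths
$2^{-\lceil n/H_j\rceil}$, $1\leq j\leq N$. We write $\ell(Q)$ for the level of a
cell $Q$. Any two cells are nested or disjoint. A cell of level $n$ has diameter
at most $2^{-n}$, and a ball of radius $2^{-n}$ meets the closures of at most $C$
such cells. A cell of level $m\leq n$ contains at most $C2^{\Theta(n-m)}$ cells of level $n$.

\begin{defn}\label{D:2.1}
A bounded set $E\subset\RR^N$ is $\eps$-sparse if, for some $C$,
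\begin{equation}\label{eqn:2.1}
{\cal N}_r(E\cap B(t,R))\leq Cr^{-\eps}(R/r)^d\qquad\hbox{for all } t\in\RR^N,\ 0<r\leq R\leq1 .
\end{equation}
Let ${\cal I}_\eps$ be the family of sets that are covered by countably many $\eps$-sparse
sets. A set $D$ is decomposable if $D=Z\cup D'$ with $\dim_\rho Z=0$ and $\dim_{MA}D'\leq d$.
\end{defn}

Equivalently, $E$ is $\eps$-sparse if, for all $m\leq n$, it meets at most
$C2^{\eps n+d(n-m)}$ cells of level $n$ inside any cell of level $m$.
A countable union of decomposable sets is decomposable, and a decomposable set has
$\dim_\rho D\leq d$.

\begin{lemma}\label{L:2.2}
\begin{description}
\item{(i)} $\dim_{MA}D\leq d$ if and only if $D\in{\cal I}_\eps$ for every $\eps>0$.
\item{(ii)} If $D$ is not decomposable, there are $\eps,s_0\in(0,1)$ such that $D$
does not belong to the $\sigma$-ideal
\begin{equation}\label{eqn:2.2}
{\cal J}=\{F\cup Z:\ F\in{\cal I}_\eps,\ {\cal H}^{s_0}(Z)=0\}.
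\end{equation}
\end{description}
\end{lemma}

\pf (i) Suppose $\dim_A^\theta E<d+\theta$. The left side of (\ref{eqn:2.1})
is at most $Cr^{-\theta}(R/r)^d$ when $R\geq r^{1-\theta}$, and at most
$C(R/r)^\Theta\leq Cr^{-\Theta\theta}$ otherwise. So $E$ is $\Theta\theta$-sparse.
Conversely, $r^{-\eps}\leq(R/r)^{\eps/\theta}$ when $R\geq r^{1-\theta}$, so an
$\eps$-sparse set has $\dim_A^\theta E\leq d+\eps/\theta$. These two facts give (i).

(ii) Otherwise, for all integers $k,l\geq2$ there is $F_{k,l}\in{\cal I}_{1/k}$ with
${\cal H}^{1/l}(D\setminus F_{k,l})=0$. Then $F_k=\bigcup_lF_{k,l}$ belongs to ${\cal I}_{1/k}$,
and $\dim_\rho(D\setminus F_k)=0$. By (i), the sets $D'=D\cap\bigcap_kF_k$ and
$Z=D\setminus D'$ decompose $D$. \qed

We call $f:T\to\RR^d$ {\it almost Lipschitz} if it is H\"older of every order less
than one. Such a function satisfies
\begin{equation}\label{eqn:2.3}
\dim_Hf(A)\leq\dim_\rho A\qquad\hbox{for all }A\subset T .
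\end{equation}
We say that $f$ {\it preserves dimension on} $D$ if equality holds for all $A\subset D$.

\medskip

Let $X=(X_1,\dots,X_d)$ be a continuous centered Gaussian field on $T$ with independent,
identically distributed components. We assume that there are $c,C\in(0,\infty)$ such that,
for all $k\geq1$ and all $t,t',t^1,\dots,t^k\in T$,
\begin{eqnarray}
\E\left[(X_1(t)-X_1(t'))^2\right]&\leq&C\rho(t,t')^2,\label{eqn:G1}\\
\Var\left(X_1(t)\,|\,X_1(t^1),\dots,X_1(t^k)\right)&\geq&c\min_i\rho(t,t^i)^2 .\label{eqn:G2}
\end{eqnarray}
By (\ref{eqn:G1}) and Kolmogorov's criterion, $X$ is a.s.\ almost Lipschitz.
Condition (\ref{eqn:G2}) is strong local nondeterminism.
The next notion is an invertible form of Gubinelli's controlled paths \cite{G}.

\begin{defn}\label{D:2.3}
A function $u:T\to\RR^d$ is controlled by $f:T\to\RR^d$ if there are $a>0$, $C<\infty$ and
invertible matrices $\Lambda(t)$, with $\|\Lambda(t)\|+\|\Lambda(t)^{-1}\|\leq C$, such that
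\begin{equation}\label{eqn:2.6}
|u(t)-u(t')-\Lambda(t')(f(t)-f(t'))|\leq C\rho(t,t')^{1+a}\qquad\hbox{for all }t,t'\in T .
\end{equation}
\end{defn}

Every function controls itself. A function controlled by an almost Lipschitz function
is almost Lipschitz.

\section{Uniform Dimension on Decomposable Sets}

In the following theorem the null event depends only on $X$ and $D$.

\begin{thm}\label{T:3.1}
Let $X$ satisfy (\ref{eqn:G1}) and (\ref{eqn:G2}), and let $D\subset\RR^N$ be decomposable.
Almost surely, every function controlled by $X$ preserves dimension on
$(D+\tau)\cap T$ for every $\tau\in\RR^N$.
\end{thm}

The upper bound is (\ref{eqn:2.3}). For the lower bound we count returns to small balls.
Given $f:T\to\RR^d$ and a nonempty $F\subset T$, let $M_n(f,F)$ be the maximum, over
balls $V\subset\RR^d$ of radius $2^{-n}$, of the number of cells of level $n$ that meet
$F\cap f^{-1}(V)$. Put
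$$
e(f,F)=\limsup_{n\to\infty}\frac{\log_2M_n(f,F)}n\in[0,\Theta],\qquad e(f,\emptyset)=0 .
$$

\begin{lemma}\label{L:3.2}
For every $A\subset F$, we have $\dim_Hf(A)\geq\dim_\rho A-e(f,F)$.
\end{lemma}

\pf Let $s>\dim_Hf(A)$ and $e>e(f,F)$. Cover $f(A)$ by balls $V_i$ of radii $2^{-n_i}$ with
$\sum_i2^{-sn_i}$ arbitrarily small. All $n_i$ are then large, so $A\cap f^{-1}(V_i)$ is
covered by $2^{en_i}$ cells of level $n_i$. Hence ${\cal H}^{s+e}(A)=0$. \qed

The moment computation in the next lemma is the classical one; compare \cite{MP,BP}.

\begin{lemma}\label{L:3.3}
If $E$ is $\eps$-sparse, then almost surely $e(X,(E+\tau)\cap T)\leq\eps$ for all $\tau\in\RR^N$.
\end{lemma}

\pf Fix $\eta\in(0,1)$. For $n\geq1$ put $r=2^{-(1-\eta)n}$. Only $\tau$ in the bounded set
$T-E$ matter. Choose a $2^{-n}$-net of this set with at most $C2^{\Theta n}$ points.
For $\tau'$ in the net, consider the cells of level $n$ that meet $T$ and lie within
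distance $2^{-n}$ of $E+\tau'$. Pick a point of $T$ in each of them, and call the resulting
set $\Gamma$. By (\ref{eqn:2.1}) and the boundedness of $E$, a ball of radius $R\geq2^{-n}$
contains at most $C2^{\eps n}(2^nR)^d$ points of $\Gamma$. Summing over dyadic shells gives
\begin{equation}\label{eqn:3.1}
\sum_{t\in\Gamma}\left(\frac r{r\vee\rho(t,t')}\right)^d\leq Cn\,2^{(\eps+d\eta)n}
\qquad\hbox{for all }t'\in T .
\end{equation}

For $y\in\RR^d$, let $Y$ be the number of $t\in\Gamma$ with $|X(t)-y|\leq r$.
By (\ref{eqn:G2}) and the independence of the components,
$$
\P\left(|X(t)-y|\leq r\,\big|\,X(t^1),\dots,X(t^j)\right)
\leq C\sum_{i=1}^j\left(\frac r{r\vee\rho(t,t^i)}\right)^d .
$$
Expand $Y^k$ as a sum over $k$-tuples, and sum out one point at a time using (\ref{eqn:3.1}).
Since $\#\Gamma\leq C2^{\Theta n}$, we obtain
$\E[Y^k]\leq C_k2^{\Theta n}(n2^{(\eps+d\eta)n})^{k-1}$. Therefore
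$$
\P\left(Y>2^{(\eps+d\eta+\eta)n}\right)\leq C_k\,n^k\,2^{(\Theta-\eta k)n}.
$$
Take $k$ large and apply the Borel--Cantelli lemma. Almost surely, for all large $n$,
we have $Y\leq2^{(\eps+d\eta+\eta)n}$ for all $\tau'$ in the net and all
$y\in2^{-n}\ZZ^d$ with $|y|\leq n$.

For large $n$, the oscillation of $X$ on each cell of level $n$ is at most $r/2$. Moreover,
each ball $V$ of radius $2^{-n}$ that meets $X(T)$ is contained in $B(y,r/2)$ for one of these $y$.
Given $\tau$, choose $\tau'$ within $2^{-n}$ of it. Every cell of level $n$ that meets
$(E+\tau)\cap T\cap X^{-1}(V)$ then contributes a point to $Y$. Thus
$e(X,(E+\tau)\cap T)\leq\eps+d\eta+\eta$ for all $\tau$. Let $\eta\downarrow0$ along a sequence. \qed

The error in (\ref{eqn:2.6}) is too large to compare $u$ with $f$ directly.
It does allow a comparison between the scales $2^{-n/(1+a)}$ and $2^{-n}$, and this is enough.

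\begin{lemma}\label{L:3.4}
If $u$ is controlled by $f$ with exponent $a$, then $e(u,F)\leq(1+1/a)\,e(f,F)$ for every $F\subset T$.
\end{lemma}

\pf Let $V$ be a ball of radius $2^{-n}$, put $S=F\cap u^{-1}(V)$, and let $m=\lceil n/(1+a)\rceil$.
The set $S$ meets at most $M_m(u,F)$ cells of level $m$. If $Q$ is one of them and
$t,t'\in S\cap Q$, then by (\ref{eqn:2.6}),
$$
|f(t)-f(t')|\leq C\left(|u(t)-u(t')|+2^{-(1+a)m}\right)\leq C2^{-n}.
$$
So $f(S\cap Q)$ is covered by a bounded number of balls of radius $2^{-n}$, and $S\cap Q$ meets at most
$CM_n(f,F)$ cells of level $n$. It follows that $M_n(u,F)\leq CM_m(u,F)M_n(f,F)$, whence
$$
e(u,F)\leq\frac{e(u,F)}{1+a}+e(f,F).
$$
As $e(u,F)$ is finite, the lemma follows. \qed

\noindent{\bf Proof of Theorem \ref{T:3.1}.}
Write $D=Z\cup D'$. By Lemma \ref{L:2.2}(i), for each $k\geq1$ the set $D'$ is covered by
$(1/k)$-sparse sets $E_{k,i}$, $i\geq1$. Work on the event where $X$ is almost Lipschitz and
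Lemma \ref{L:3.3} holds for all these sets. Let $u$ be controlled by $X$ with exponent $a$, and let
$A\subset(D+\tau)\cap T$. Since $\dim_\rho Z=0$, Lemmas \ref{L:3.2} and \ref{L:3.4} give
$$
\dim_\rho A=\sup_i\dim_\rho\left(A\cap(E_{k,i}+\tau)\right)\leq\dim_Hu(A)+\frac{1+1/a}k .
$$
Let $k\to\infty$, and use (\ref{eqn:2.3}) for the opposite inequality. \qed

\section{Loss of Dimension}

There is no randomness in this section.

\begin{thm}\label{T:4.1}
Let $D\subset T$ be analytic and not decomposable. There are $s,\kappa>0$ such that, for every
almost Lipschitz $f:T\to\RR^d$, some compact set $A\subset D$ satisfies
$$
\dim_\rho A\geq s\qquad\hbox{and}\qquad\dim_Hf(A)\leq\frac s{1+\kappa}.
$$
\end{thm}

The difficulty is that many cells meeting $D$ may be sent to one ball without any loss of
dimension, because the part of $D$ inside them is too small to matter. We therefore measure
sets by a Hausdorff content taken modulo a $\sigma$-ideal.

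Take $\eps$, $s_0$ and ${\cal J}$ from Lemma \ref{L:2.2}(ii), fix $f$, and set
\begin{equation}\label{eqn:4.1}
s=\frac{\eps s_0}{2(\Theta+1)},\qquad\kappa=\frac\eps{2\Theta},\qquad\gamma=1-\frac{\kappa^2}2,
\qquad w(Q)=2^{-s\ell(Q)} .
\end{equation}
For $E\subset T$ and $p>0$, let ${\cal C}^p(E)$ be the infimum of $\sum_i2^{-p\ell(Q_i)}$ over all countable covers
of $E$ by cells $Q_i$. Define
$$
\varphi(E)=\inf_{F\in{\cal J}}{\cal C}^s(E\setminus F).
$$
The function $\varphi$ is finite and monotone. Because ${\cal J}$ is a $\sigma$-ideal, the infimum is attained,
and a single $F$ attains it for any given countable family of sets $E$.

We need two further properties. First, $s<s_0$ implies
\begin{equation}\label{eqn:4.2}
{\cal C}^{s_0}(E)\leq{\cal C}^s(E)^{s_0/s}.
\end{equation}
Sets with ${\cal C}^{s_0}=0$ are ${\cal H}^{s_0}$-null, so $\varphi(E)>0$ whenever $E\notin{\cal J}$.
Second, for every cell $Q$ and every $S\subset T$,
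\begin{equation}\label{eqn:4.3}
\varphi(S\cap Q)=\min\Big\{w(Q),\ \sum_{Q'\subset Q,\ \ell(Q')=\ell(Q)+1}\varphi(S\cap Q')\Big\}.
\end{equation}
Indeed, this holds for ${\cal C}^s$, since a cover either uses a cell containing $Q$ or splits among the cells
$Q'$. Apply it to $S\setminus F$, where $F$ attains the infimum for all the sets in (\ref{eqn:4.3}).

\begin{defn}\label{D:4.2}
A cell $Q$ is a funnel for $E\subset T$ if there is a set $S\subset E\cap Q$ with
\begin{equation}\label{eqn:4.4}
\varphi(S)=w(Q)\qquad\hbox{and}\qquad\diam f(S)\leq2^{-(1+\kappa)\ell(Q)} .
\end{equation}
\end{defn}

So a funnel contains a subset of full content whose image is unusually small.
The next lemma is the key step. Away from funnels, $f$ obeys a bound on returns
like that of Section 3, and such a bound forces sparseness.

\begin{lemma}\label{L:4.3}
For every $E\subset T$, the set of points of $E$ that lie in only finitely many funnels for $E$
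belongs to ${\cal J}$.
\end{lemma}

\pf Call a cell $P$ of level $n$ {\it heavy} if $\varphi(E\cap P)\geq2^{-\eps n/2}$, and {\it light} otherwise.
Choose $F\in{\cal J}$ that attains $\varphi(E\cap P)$ for all cells $P$. If $P$ is light and of level $n$, then
(\ref{eqn:4.1}) and (\ref{eqn:4.2}) give
$$
{\cal C}^{s_0}\left((E\cap P)\setminus F\right)\leq2^{-(\Theta+1)n}.
$$
At most $C2^{\Theta n}$ cells of level $n$ meet $T$. Summing over $n$, we see that the points of
$E\setminus F$ lying in infinitely many light cells form an ${\cal H}^{s_0}$-null set.
It therefore suffices to prove that, for each $L$, the set
$$
E_L=\{t\in E:\ \hbox{every cell of level}\geq L\hbox{ containing $t$ is heavy and is not a funnel for }E\}
$$
is $\eps$-sparse. Constants below may depend on $L$ and $f$.

Let $n$ be large and $n'=\lfloor(1-\kappa)n\rfloor\geq L$. Let $V\subset\RR^d$ have diameter at most
$2^{-\gamma n}$, and let ${\cal P}$ be the family of cells of level $n$ that meet $E_L\cap f^{-1}(V)$.
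We claim that
\begin{equation}\label{eqn:4.5}
\#{\cal P}\leq C2^{\eps n}.
\end{equation}
Put $S=E\cap\bigcup_{P\in{\cal P}}P$. Since $f$ is H\"older of order $\gamma$, for $n$ large
(independently of $V$) we have
$$
\diam f(S)\leq C2^{-\gamma n}\leq2^{-(1-\kappa^2)n}.
$$
Let $Q$ be a cell that meets $S$ and has $L\leq\ell(Q)\leq n'$. It contains a member of ${\cal P}$, so it meets
$E_L$ and is not a funnel. On the other hand $(1+\kappa)\ell(Q)\leq(1-\kappa^2)n$, so $S\cap Q$
satisfies the second condition in (\ref{eqn:4.4}). Hence $\varphi(S\cap Q)<w(Q)$, and the
minimum in (\ref{eqn:4.3}) equals the sum. Iterating from level $L$ to level $n'$ gives
$$
\sum_{\ell(Q)=n'}\varphi(S\cap Q)=\sum_{\ell(Q)=L}\varphi(S\cap Q)\leq C .
$$
Each cell $Q$ of level $n'$ that meets $S$ contains some $P\in{\cal P}$. This $P$ is heavy and
$S\cap P=E\cap P$, so $\varphi(S\cap Q)\geq2^{-\eps n/2}$. There are thus at most $C2^{\eps n/2}$ such cells $Q$.
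Each of them contains at most $C2^{\Theta\kappa n}=C2^{\eps n/2}$ cells of level $n$. This proves (\ref{eqn:4.5}).

Finally, let $U$ be a cell of level $m\leq n$. The set $f(U\cap T)$ has diameter at most $C2^{-\gamma m}$, so it is
covered by $C2^{\gamma d(n-m)}$ sets of diameter $2^{-\gamma n}$. By (\ref{eqn:4.5}), $E_L\cap U$ meets at most
$C2^{\eps n+d(n-m)}$ cells of level $n$. Enlarging $C$ takes care of small $n$. So $E_L$ is $\eps$-sparse. \qed

We now select funnels that are numerous enough to carry the content of a set, but not much more
numerous than that. The selection is a discrete Frostman argument of a standard kind; compare \cite{FO}.

\begin{lemma}\label{L:4.4}
Let $E=\bigcup_{j\geq1}E^j\subset T$ with $\varphi(E)>0$, and let $L\geq0$. There is a finite family ${\cal G}$
of disjoint cells of level at least $L$, each a funnel for some $E^j$, such that
\begin{equation}\label{eqn:4.6}
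\sum_{Q\in{\cal G}}w(Q)\geq\frac{\varphi(E)}2\qquad\hbox{and}\qquad
\sum_{Q\in{\cal G},\,Q\subset U}w(Q)\leq2w(U)\quad\hbox{for every cell }U .
\end{equation}
\end{lemma}

\pf Among the cells of level at least $L$ that are funnels for some $E^j$, let $Q_1,Q_2,\dots$ be the
maximal ones. They are disjoint. By Lemma \ref{L:4.3}, applied to each $E^j$, they cover $E$ up to a
set in ${\cal J}$. Examine them in order, and accept $Q_i$ if, together with the cells already accepted, it
satisfies the second condition in (\ref{eqn:4.6}). Let ${\cal G}'$ be the family of all accepted cells.

Call a cell $U$ {\it full} if $\sum_{Q\in{\cal G}',\,Q\subset U}w(Q)\geq w(U)$. An accepted cell is full.
If $Q_i$ is rejected, there is a cell $U\supset Q_i$ in which the accepted cells have total weight greater than
$2w(U)-w(Q_i)\geq w(U)$, so $U$ is full. The maximal full cells are therefore disjoint and cover $E$ up to a set
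in ${\cal J}$. Summing over them,
$$
\varphi(E)\leq\sum_Uw(U)\leq\sum_{Q\in{\cal G}'}w(Q).
$$
Take for ${\cal G}$ a sufficiently large finite part of ${\cal G}'$. \qed

\noindent{\bf Proof of Theorem \ref{T:4.1}.}
Since $D\notin{\cal J}$, there is a cell $Q_0$ of level $0$ with $D\cap Q_0\notin{\cal J}$.
Replacing $D$ by $D\cap Q_0$, we may assume that $D\subset Q_0$ and $\varphi(D)>0$.
As $D$ is analytic, $D=g(\NN^\NN)$ for a continuous map $g$. For a finite word $v$ of positive
integers, let $D_v$ be the image under $g$ of the sequences beginning with $v$. Then $D_v=\bigcup_jD_{vj}$.

\medskip

{\it Step 1: construction of $A$.} We define finite families ${\cal G}_k$ of disjoint cells. Each
$Q\in{\cal G}_k$ comes with a word $v(Q)$ of length $k$ and a set $S_Q\subset Q\cap D_{v(Q)}$ with $\varphi(S_Q)>0$.
Start with ${\cal G}_0=\{Q_0\}$, the empty word and $S_{Q_0}=D$.

Given $Q\in{\cal G}_k$, apply Lemma \ref{L:4.4} with $E=S_Q$, $E^j=S_Q\cap D_{v(Q)j}$ and
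$L=\ell(Q)+(k+1)^2$. Call the resulting cells the {\it successors} of $Q$. They meet $S_Q$, so they are contained in $Q$.
For each successor $Q'$, choose $j$ such that $Q'$ is a funnel for $E^j$. Put $v(Q')=v(Q)j$, and let
$S_{Q'}\subset E^j\cap Q'$ be a set as in (\ref{eqn:4.4}). Let ${\cal G}_{k+1}$ consist of all successors of members
of ${\cal G}_k$. Every $Q\in{\cal G}_k$ has $\ell(Q)\geq k^2$.

A {\it branch} is a sequence $(Q_0,Q_1,\dots)$ in which each cell is a successor of the preceding one.
Along a branch the compact sets $\overline{S_{Q_k}}$ decrease to a single point. The words $v(Q_k)$
are the initial segments of some $v\in\NN^\NN$. By the continuity of $g$, this point is $g(v)$, and so it lies in $D$.
We have defined a continuous map $\pi$ from the compact space of branches into $D$. Let $A$ be its image.

\medskip

{\it Step 2: $\dim_\rho A\geq s$.} Let $\mu$ be the measure on branches with total mass $\varphi(D)$ that divides
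the mass $\mu(Q)$ of the branches through $Q$ among the successors $Q'$ in proportion to $w(Q')$.
We claim that $\mu(Q)\leq2^k\varphi(S_Q)$ for $Q\in{\cal G}_k$. This is true for $k=0$. If it is true for $Q$,
the first part of (\ref{eqn:4.6}) gives, for each successor $Q'$,
\begin{equation}\label{eqn:4.7}
\mu(Q')\leq\frac{2\mu(Q)}{\varphi(S_Q)}\,w(Q')\leq2^{k+1}w(Q')=2^{k+1}\varphi(S_{Q'}).
\end{equation}

Let $U\subset Q_0$ be a cell of level $n$, and let $k$ be the largest index such that some $Q\in{\cal G}_k$ contains $U$.
Then $k\leq\sqrt n$. A branch whose cells eventually lie in $U$ passes through $Q$, and then through a
successor contained in $U$. By (\ref{eqn:4.7}) and the second part of (\ref{eqn:4.6}), such branches have total mass at most
$2^{k+2}w(U)$. The cells of any branch eventually lie in one cell of level $n$, and the closure of that cell contains the image
of the branch under $\pi$. Therefore
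$$
\mu\left(\pi^{-1}(B(t,2^{-n}))\right)\leq C\,2^{\sqrt n-sn}\qquad\hbox{for all $t$ and }n .
$$
The mass distribution principle yields $\dim_\rho A\geq s$.

\medskip

{\it Step 3: $\dim_Hf(A)\leq s/(1+\kappa)$.} The second part of (\ref{eqn:4.6}) with $U=Q$ shows by induction that
$\sum_{Q\in{\cal G}_k}w(Q)\leq2^k$. For each $k\geq1$ the sets $f(\overline{S_Q})$, $Q\in{\cal G}_k$, cover $f(A)$.
If $p(1+\kappa)>s$, then (\ref{eqn:4.4}) gives
$$
\sum_{Q\in{\cal G}_k}\left(\diam f(\overline{S_Q})\right)^p
\leq\sum_{Q\in{\cal G}_k}2^{-p(1+\kappa)\ell(Q)}\leq2^k\,2^{-(p(1+\kappa)-s)k^2}.
$$
The right side tends to $0$, so $\dim_Hf(A)\leq p$. This completes the proof. \qed

\section{Stochastic Heat Equations}

Let $b:\RR^d\to\RR^d$ and $\sigma:\RR^d\to\RR^{d\times d}$ be Lipschitz, with $\sigma(v)$ invertible for each $v$, and let
$u_0:\TT\to\RR^d$ be continuous and nonrandom. Let $G_t$ be the heat kernel of $\partial_x^2$ on $\TT$. For $z=(t,x)$ put
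$G^z(r,y)=G_{t-r}(x-y)1_{\{0<r<t\}}$. The continuous mild solution of (\ref{eqn:1.3}) satisfies
$$
u(z)=G_t*u_0(x)+\int G^z\,b(u)\,dr\,dy+\int G^z\,\sigma(u)\,d\xi .
$$
It is standard that this solution exists, is unique, and has moments of all orders bounded on
bounded time intervals; see \cite{Wa}. Let $X(z)=\int G^z\,d\xi$. We use the metric
$$
\rho(z,z')=\max\{|t-t'|^{1/4},|x-x'|^{1/2}\},
$$
so that $\Theta=6$. Let $T=[t_0,t_1]\times I$, where $t_0>0$ and $I\subset\TT$ is a closed arc of length $1/2$,
identified with an interval.

\begin{thm}\label{T:5.1}
On $T$ the field $X$ satisfies (\ref{eqn:G1}) and (\ref{eqn:G2}), and almost surely $u$ is controlled by $X$.
\end{thm}

Estimates of both kinds are known: see \cite{LeX} for local nondeterminism, and \cite{FKM,HP} for local linearization.
We include short proofs of the forms that we use.

\medskip

\pf {\it Step 1: kernel estimates.} Let $z,z'\in[t_0/2,t_1]\times\TT$, $\delta=\rho(z,z')$ and $K=G^z-G^{z'}$.
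For $r<t\wedge t'$, the $j$th Fourier coefficient of $K(r,\cdot)$ has modulus at most
$Ce^{-4\pi^2j^2(t\wedge t'-r)}\min\{1,|j|\delta^2\}$. By Parseval's identity, for $h\geq0$,
$$
\int_{r\leq t\wedge t'-h}K^2\leq C\sum_{j\geq1}j^{-2}\min\{1,j^2\delta^4\}\,e^{-8\pi^2j^2h}.
$$
The strip between the times $t$ and $t'$ contributes at most $C|t-t'|^{1/2}$ to $\int K^2$. Taking $h=0$ and $h=\delta^2$, we get
\begin{equation}\label{eqn:5.1}
\int K^2\leq C\delta^2,\qquad\int_{r\leq t_*}K^2\leq C\delta^3,\qquad\hbox{where }t_*=t\wedge t'-\delta^2 .
\end{equation}
The first bound is (\ref{eqn:G1}). Write $\|\cdot\|_k$ for the norm in $L^k(\P)$, $k\geq2$. For predictable $\Psi$,
the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eqn:5.2}
\Big\|\int K\Psi\,d\xi\Big\|_k^2\leq C_k\int K^2\,\|\Psi\|_k^2 .
\end{equation}
Since $G_t*u_0(x)$ is smooth for $t>0$, it follows that
\begin{equation}\label{eqn:5.3}
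\|u(z)-u(z')\|_k\leq C_k\,\rho(z,z')\qquad\hbox{on }[t_0/2,t_1]\times\TT .
\end{equation}

{\it Step 2: proof of (\ref{eqn:G2}).} Let $z,z^1,\dots,z^k\in T$, with $z$ different from each $z^i$.
Put $R=c_0\min_i\rho(z,z^i)$, where $c_0=c_0(T)\in(0,1]$ is so small that $R^4<t_0$ and $R^2<1/2$.
Fix a smooth $\chi$ supported in $(-1,1)^2$ with $\chi(0)=1$, and set
$$
\psi(r,y)=\chi\left(\frac{r-t}{R^4},\frac{y-x}{R^2}\right),\qquad q=(\partial_r-\partial_y^2)\psi .
$$
Then $\psi(z)=1$, $\psi(z^i)=0$ and $\int q^2=CR^{-2}$. By Duhamel's formula, $\int G^{z'}q=\psi(z')$ for every $z'$.
For any real numbers $a_i$, the Cauchy--Schwarz inequality now gives
$$
1=\Big(\int\Big(G^z-\sum_ia_iG^{z^i}\Big)q\Big)^2\leq CR^{-2}\,\E\Big[\Big(X_1(z)-\sum_ia_iX_1(z^i)\Big)^2\Big].
$$
Minimizing over the $a_i$ proves (\ref{eqn:G2}).

\medskip

{\it Step 3: moments of the remainder.} For $z,z'\in T$ put
$$
\Delta(z,z')=u(z)-u(z')-\sigma(u(z'))(X(z)-X(z')).
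$$
We show that, when $\delta=\rho(z,z')$ is small,
\begin{equation}\label{eqn:5.4}
\|\Delta(z,z')\|_k\leq C_k\,\delta^{5/4}.
\end{equation}
The initial condition contributes $O(\delta^2)$. The drift contributes at most a multiple of $\int|K|$. This is
$O(\delta^{3/2})$, by (\ref{eqn:5.1}) and because $\int_{r>t_*}|K|\leq4\delta^2$.

Let $z_*=(t_*,x)$. As $\rho(z_*,z')\leq2\delta^{1/2}$, replacing $\sigma(u(z'))$ by $\sigma(u(z_*))$ costs $O(\delta^{3/2})$,
by (\ref{eqn:5.3}), (\ref{eqn:G1}) and H\"older's inequality. Since $u(z_*)$ is known at time $t_*$, what remains is
$$
\int_{r\leq t_*}K\sigma(u)\,d\xi-\sigma(u(z_*))\int_{r\leq t_*}K\,d\xi
+\int_{r>t_*}K\left(\sigma(u)-\sigma(u(z_*))\right)d\xi .
$$
The first two terms are $O(\delta^{3/2})$ in $L^k$, by (\ref{eqn:5.1}), (\ref{eqn:5.2}) and H\"older's inequality.
In the third, $K$ vanishes unless $r-t_*\leq2\delta^2$. Where $|y-x|\leq\delta^{1/2}$ we then have
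$\rho((r,y),z_*)\leq2\delta^{1/4}$, so this region contributes $O(\delta\cdot\delta^{1/4})$, by
(\ref{eqn:5.1})--(\ref{eqn:5.3}). Where $|y-x|>\delta^{1/2}$, the Gaussian bound on the heat kernel gives
$|K|\leq C\delta^{-1}e^{-1/(32\delta)}$, and the contribution is $O(\delta^{3/2})$. This proves (\ref{eqn:5.4}).

\medskip

{\it Step 4: the pathwise bound.} Take a $2^{-3n}$-net of $T$ with at most $C2^{18n}$ points.
Use (\ref{eqn:5.4}) with $k$ large and the Borel--Cantelli lemma. Almost surely, for all large $n$,
we have $|\Delta|\leq2^{-9n/8}$ for all pairs of net points at distance at most $2^{1-n}$.
By (\ref{eqn:G1}), (\ref{eqn:5.3}) and Kolmogorov's criterion, $u$ and $X$ are H\"older of order $1/2$ for $\rho$.
So moving $z$ and $z'$ to the net changes $\Delta$ by at most $C2^{-3n/2}$, with a random $C$.
Choosing $n$ with $2^{-n-1}<\rho(z,z')\leq2^{-n}$, we obtain (\ref{eqn:2.6}) for nearby points, with $a=1/8$ and
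$\Lambda=\sigma(u)$. For the other pairs it follows from boundedness. Finally, $\Lambda$ and $\Lambda^{-1}$ are
continuous on the compact set $T$, and hence bounded. \qed

\section{The Characterization and Examples}

Theorems \ref{T:3.1} and \ref{T:4.1} together give the main result.

\begin{thm}\label{T:6.1}
Let $X$ satisfy (\ref{eqn:G1}) and (\ref{eqn:G2}), and let $u$ be a random field that is almost surely controlled by $X$.
For an analytic set $D\subset T$, the following are equivalent.
\begin{description}
\item{(i)} $D$ is decomposable.
\item{(ii)} Almost surely, $u$ preserves dimension on $D$.
\item{(iii)} Some almost Lipschitz function $f:T\to\RR^d$ preserves dimension on $D$.
\end{description}
If they fail, then almost surely $\dim_Hu(A)<\dim_\rho A$ for some compact $A\subset D$.
\end{thm}

\pf Theorem \ref{T:3.1} shows that (i) implies (ii). Since $u$ is a.s.\ almost Lipschitz, (ii) implies (iii).
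Theorem \ref{T:4.1} shows that (iii) implies (i), and gives the last assertion. \qed

\begin{corollary}\label{C:6.2}
For an analytic set $D\subset[0,1]$, statements (\ref{eqn:1.1}) and (\ref{eqn:1.2}) are equivalent.
If (\ref{eqn:1.2}) fails, the event in (\ref{eqn:1.1}) has probability zero.
\end{corollary}

\pf Take $N=1$ and $H_1=\alpha$, so that (\ref{eqn:1.2}) says that $D$ is decomposable.
By Pitt \cite[Lemma 7.1]{P}, there is $c>0$ such that
$\Var(W_1(t)\,|\,W_1(t'):|t'-t|\geq r)\geq cr^{2\alpha}$ for $0<r\leq t$.
Hence $W$ satisfies (\ref{eqn:G1}) and (\ref{eqn:G2}) on $T=[1/j,1]$ for each $j\geq2$.
Apply Theorem \ref{T:6.1} to $D\cap[1/j,1]$ and take the union over $j$. \qed

In particular, the class of analytic sets satisfying (\ref{eqn:1.1}) depends on $\alpha$ and $d$ only through
the product $\alpha d$.

\begin{corollary}\label{C:6.3}
Let $u$ solve (\ref{eqn:1.3}) under the assumptions of Section 5, and let $D\subset(0,\infty)\times\TT$ be analytic.
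Then $u$ almost surely preserves dimension on $D$ if and only if $D$ is decomposable. Moreover, almost surely:
\begin{description}
\item{(i)} if $d\geq2$, then $\dim_Hu(\{t\}\times F)=2\dim_HF$ for all $t>0$ and $F\subset\TT$;
\item{(ii)} if $d\geq4$, then $\dim_Hu(E\times\{x\})=4\dim_HE$ for all $x\in\TT$ and $E\subset(0,\infty)$;
\item{(iii)} if $d\geq6$, then $\dim_Hu(A)=\dim_\rho A$ for all $A\subset(0,\infty)\times\TT$.
\end{description}
For smaller $d$, each of the three identities almost surely fails for some compact set.
\end{corollary}

\pf Cover $(0,\infty)\times\TT$ by countably many boxes as in Section 5. The first assertion follows from
Theorems \ref{T:5.1} and \ref{T:6.1}. For $\rho$, a segment in the space direction, a segment in the time direction and a box
have Hausdorff and Assouad dimensions equal to $2$, $4$ and $6$, respectively. So they are decomposable exactly when
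$d\geq2$, $d\geq4$ and $d\geq6$. Theorem \ref{T:3.1} covers all their translates at once, and gives (i)--(iii).
Theorem \ref{T:4.1} gives the failure for smaller $d$. \qed

\begin{remark}\label{R:6.4} {\rm
Suppose that $D$ is analytic. The identity of \cite{BCR} between the trace on a target and the times of visits to it takes here the form
$$
\dim_H\left(W(D)\cap F\right)=\alpha^{-1}\dim_H\{t\in D:W(t)\in F\}.
$$
It holds almost surely for all $F\subset\RR^d$ at once if and only if $D$ satisfies (\ref{eqn:1.2}).
For one direction, apply (\ref{eqn:1.1}) to $A=D\cap W^{-1}(F)$. For the other, take $F=W(A)$ and use (\ref{eqn:2.3}). \qed }
\end{remark}

\noindent{\bf Example 6.5} Both parts of the decomposition may be dense in $D$. Let $\alpha=1/2$ and $d=1$, and use Euclidean dimensions.
Let $K\subset[0,1]$ be the union of a self-similar Cantor set of Hausdorff and Assouad dimension $1/2$ and a compact set of Hausdorff
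dimension $0$ and packing dimension $1$. Put $D_1=K$ and $r_0=1$. Given $D_k$, choose a $(1/k)$-net in it, with $n_k$ points.
Choose $r_k\leq r_{k-1}/2$ with $n_kr_k^{1/k}\leq2^{-k}$. Form $D_{k+1}$ by adding to $D_k$ a copy of $K$ in the interval of length $r_k$ centered
at each net point. Let $D$ be the closure of $\bigcup_kD_k$, rescaled to lie in $[0,1]$.

Before rescaling, every point of $D$ is within $r_k$ of $D_{k+1}$. If $t\in D$ lies in no $D_k$, then for infinitely many $k$ it is closer to
$D_{k+1}$ than to $D_k$, and so it is within $2r_k$ of a point of the $k$th net. Such points form a set of dimension $0$.
Thus (\ref{eqn:1.2}) holds, and linear Brownian motion doubles dimension on $D$. Yet every nonempty relatively open subset of $D$ contains a copy of $K$,
and so has Hausdorff dimension $1/2$ and modified Assouad dimension $1$.

\bigskip

\noindent{\bf Example 6.6} Let $\alpha>1/4$, and let $V:\RR^d\to\RR^{d\times d}$ be smooth and bounded with bounded derivatives,
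with $V(y)$ invertible for all $y$. Let $Y$ solve the rough differential equation $dY=V(Y)\,dW$, driven by the canonical lift of $W$ \cite{CQ}.
The Euler estimates for rough equations \cite[Chapter 10]{FV} give, almost surely and for every $\beta<\alpha$,
$$
|Y(t)-Y(t')-V(Y(t'))(W(t)-W(t'))|\leq C|t-t'|^{2\beta}\qquad\hbox{on }[0,1].
$$
Taking $\beta=3\alpha/4$, we see that $Y$ is controlled by $W$. Hence Corollary \ref{C:6.2} holds with $Y$ in place of $W$.
In particular, if $\alpha d\geq1$, then almost surely $\dim_HY(A)=\alpha^{-1}\dim_HA$ for all $A\subset[0,1]$.
By Theorem \ref{T:3.1}, one null event serves for all such $V$ and all starting points.
The dimension of the whole range of $Y$ was found by Lou and Ouyang \cite{LO}.

\end{document}
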